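\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{conjecture}{Conjecture}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\newcommand{\one}{\mathbf 1}

\title{\bf\Large The $d$-Dimensional Algebraic Connectivity of $K_n$\\ Equals One up to $n=(2-o(1))d$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $a_d(K_n)$ be the $d$-dimensional algebraic connectivity of the complete graph, that is, the supremum of the spectral gap of the stiffness matrix $L(K_n,p)$ over all $p:[n]\to\mathbb R^d$. Lew, Nevo, Peled and Raz [Combinatorica 45, 2025] conjectured that, for $d\ge3$, it equals $1$ when $d+1\le n\le2d$ and $n/(2d)$ when $n\ge 2d$. They had proved the case $n=d+1$.

We show that $a_d(K_n)$ is exactly $1$ whenever $d+1\le n\le 2d-Cd^{6/7}$, where $C$ is an absolute constant. This settles the first part of the conjecture on all but a vanishing fraction of its range, and the coefficient $2$ is best possible. We also prove the whole conjecture asymptotically:
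\[
a_d(K_n)=(1+o(1))\max\Big\{1,\frac n{2d}\Big\}\qquad(d\to\infty),
\]
uniformly in $n\ge d+1$. A test vector in the proofs extends the tangential fields of Wang and Lu from centered spherical configurations to arbitrary ones.
\end{abstract}

\section{Introduction}

A framework is rigid if its edge lengths determine its shape locally. By the work of Asimow and Roth~\cite{AR}, this is a rank condition when the framework is generic. A rank does not say how strongly the framework resists deformation, and Jord\'an and Tanigawa~\cite{JT} proposed to measure this by an eigenvalue.

Let $G$ be a graph on $[n]=\{1,\ldots,n\}$, where $n\ge d+1$, and let $p:[n]\to\mathbb R^d$. Write $p_i=p(i)$ and $\ell_{ij}=\|p_i-p_j\|$. Put $d_{ij}=(p_i-p_j)/\ell_{ij}$ if $p_i\ne p_j$, and $d_{ij}=0$ otherwise. The \emph{normalized rigidity matrix} $R(G,p)$ has a column $(1_i-1_j)\otimes d_{ij}$ for each edge $ij$, where $1_1,\ldots,1_n$ is the standard basis of $\mathbb R^n$. The \emph{stiffness matrix} is
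\[
L(G,p)=R(G,p)R(G,p)^T .
\]
Its $\binom{d+1}2$ smallest eigenvalues vanish, and the next one is called its \emph{spectral gap}. The \emph{$d$-dimensional algebraic connectivity} $a_d(G)$ is the supremum of the spectral gap over all $p$.

Adding edges cannot decrease $a_d$, so $a_d(K_n)$ is the largest value possible on $n$ vertices. It is classical that $a_1(K_n)=n$, and Jord\'an and Tanigawa~\cite{JT}, building on work of Zhu, showed that $a_2(K_n)=n/2$. In higher dimensions Lew et al.\ obtained one exact value and a general upper bound.

\begin{lemma}[{\cite[Theorems~1.2 and~1.6]{LNPR1}}]\label{lem:known-upper}
Let $d\ge3$. Then $a_d(K_{d+1})=1$, and $a_d(K_n)\le\frac{2n}{3(d-1)}+\frac13$ for all $n\ge d+1$.
\end{lemma}

They later gave the following lower bound, in which the value $1$ comes from a spanning subgraph of $K_n$, the generalized star.

\begin{lemma}[{\cite[Corollary~1.5 and Theorem~1.7]{LNPR2}}]\label{lem:known-lower}
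Let $d\ge3$ and $n\ge d+1$. Then $a_d(K_n)\ge\max\{1,\frac12\lfloor n/d\rfloor\}$.
\end{lemma}

To our knowledge these are the best published bounds; see also~\cite{JL}. The upper bound exceeds $1$ for every $n$, and it is about $5/3$ at $n=2d$. Lew et al.\ predicted the exact value.

\begin{conjecture}[{\cite[Section~3]{LNPR2}}]\label{conj}
Let $d\ge3$. Then
\[
a_d(K_n)=\begin{cases}1,& d+1\le n\le 2d,\\ n/(2d),& n\ge 2d.\end{cases}
\]
\end{conjecture}

Our first result proves the first line of this formula for almost all $n$ in its range.

\begin{theorem}\label{thm1}
There is an absolute constant $C$ such that $a_d(K_n)=1$ whenever
\[
d+1\le n\le 2d-Cd^{6/7}.
\]
\end{theorem}

Our second result confirms both lines asymptotically. In particular, the coefficient $2$ in Theorem~\ref{thm1} cannot be increased.

\begin{theorem}\label{thm2}
As $d\to\infty$, we have
\[
a_d(K_n)=(1+o(1))\max\Big\{1,\frac n{2d}\Big\}
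\]
uniformly in $n\ge d+1$. For fixed $\alpha$ and $n\le\alpha d$, the relative error is $O(d^{-1/7})$.
\end{theorem}

These theorems do not give Conjecture~\ref{conj} in full. For $n>2d-Cd^{6/7}$ we determine $a_d(K_n)$ only asymptotically, and since $C$ is large we obtain nothing new in small dimensions.

One of our test vectors draws on the work of Wang and Lu~\cite{WL} on \emph{normalized} configurations, which lie on a sphere centered at their centroid. They found the second largest eigenvalue of $L(K_n,p)$ by splitting a motion into radial and tangential parts. The radial motion $(c_ip_i)_i$ stretches the edge $ij$ at the relative rate $(c_i+c_j)/2$, so its contribution can be computed exactly. They controlled the tangential part with the help of the fields $a-\langle a,p_i\rangle p_i$ and the positivity of the Gram matrix.

An arbitrary configuration has no preferred radial directions, but one can still split off the edge functions of the form $c_i+c_j$. Doing this to the squared distances leaves a matrix $H$ that describes a normalized configuration, and it is $H$ that governs the spectrum near $1$. Suppose that the spectral gap exceeds $1$. A tangential test vector then shows that the trace norm of $H$ is large. If $n$ is somewhat below $2d$, a count of eigenvalues shows that it is small. Both arguments work at the scale of $H$, which may be arbitrarily small compared with the distances. This is why estimates with error terms lead to an exact value.

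Section~2 constructs $H$ and gives two criteria for bounding the spectral gap. Theorem~\ref{thm1} is proved in Section~3 and Theorem~\ref{thm2} in Section~4. Section~5 lists what remains open.

\section{Preliminaries}

Assume that $d\ge3$. We write $R=R(K_n,p)$ and $L=L(K_n,p)$, denote the spectral gap by $g(p)$, and put $k=n-d-1$. For $\mathbf x=(x_1,\ldots,x_n)\in(\mathbb R^d)^n$ let $F_{ij}(\mathbf x)=\langle x_i-x_j,p_i-p_j\rangle$. Then
\begin{equation}\label{eq:energy}
\mathbf x^TL\mathbf x=\sum_{i<j,\ p_i\neq p_j}\frac{F_{ij}(\mathbf x)^2}{\ell_{ij}^2}.
\end{equation}
The rigidity matrix of any framework on $j$ vertices in $\mathbb R^d$ has rank at most
\[
\rho(j):=\sum_{i=1}^j\min\{i-1,d\},
\]
which equals $\binom j2$ for $j\le d+1$ and $dj-\binom{d+1}2$ for $j\ge d$; see~\cite{AR}. Note that $\binom n2-\rho(n)=\binom{k+1}2$.

Let $\one$ be the all-ones vector, let $\Pi=I-\one\one^T/n$, and let $D_y$ be the diagonal matrix with diagonal $y$. The Frobenius norm is $\|\cdot\|_F$. For a symmetric matrix $M$, the \emph{trace norm} $\|M\|_*$ is the sum of the absolute values of the eigenvalues. We write $M\succeq M'$ \emph{on} a subspace $U$ if $y^TMy\ge y^TM'y$ for all $y\in U$. Finally, $P$ is the $n\times d$ matrix with rows $p_i^T$, and $B=PP^T$.

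The following decomposition is known in statistics as $\mathcal U$-centering~\cite{SR}.

\begin{lemma}\label{lem:split}
There are a unique vector $\tau\in\mathbb R^n$ and a unique symmetric matrix $H=(h_{ij})$ with zero diagonal and $H\one=0$ such that
\begin{equation}\label{eq:split}
\ell_{ij}^2=\tau_i+\tau_j-2h_{ij}\qquad(i\ne j).
\end{equation}
Moreover,
\begin{equation}\label{eq:gram}
\Pi B\Pi=\Pi(H+D_\tau)\Pi .
\end{equation}
\end{lemma}

\begin{proof}
If $H$ is defined by \eqref{eq:split}, then $H\one=0$ means that $(n-2)\tau_i+\sum_j\tau_j=\sum_j\ell_{ij}^2$ for all $i$. This system has a unique solution. The matrix $(\ell_{ij}^2)$ equals $\tau\one^T+\one\tau^T-2(H+D_\tau)$, and also $\Pi(\ell_{ij}^2)\Pi=-2\Pi B\Pi$. This gives \eqref{eq:gram}.
\end{proof}

Call $p$ \emph{admissible} if it is injective, its image affinely spans $\mathbb R^d$, $\sum_ip_i=0$, and the least eigenvalue of $H$ is $-1$. In this case $H+\Pi$ is positive semidefinite, with constant diagonal and zero row sums. It is thus the Gram matrix of a normalized configuration.

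\begin{lemma}\label{lem:admissible}
We have $a_d(K_n)=\sup\{g(p): p\text{ is admissible}\}$.
\end{lemma}

\begin{proof}
By \cite[Lemma~2.4]{LNPR1}, the supremum defining $a_d$ may be taken over injective maps, on which $g$ is continuous. If $H=0$, then $\ell_{12}^2+\ell_{34}^2=\ell_{13}^2+\ell_{24}^2$. Hence the affinely spanning maps with $H\ne0$ are dense. For such a map $H$ has a negative eigenvalue, because $\tr H=0$. A translation and a dilation make the map admissible without changing $L$.
\end{proof}

As in~\cite{LNPR1}, we work with $R^TR$ as well as with $L$. We encode edge vectors in the manner of Connelly's stress matrices~\cite{Con}. Let $\mathcal S$ be the space of symmetric $n\times n$ matrices $\Omega=(\omega_{ij})$ with $\Omega\one=0$. The entries $\omega_{ij}$ with $i<j$ are coordinates on $\mathcal S$, and $R$ maps the edge vector $(\ell_{ij}\omega_{ij})$ to the vector formed by the rows of $-\Omega P$. So, for injective $p$, the quadratic form
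\[
Q_\lambda(\Omega):=\|\Omega P\|_F^2-\lambda\sum_{i<j}\ell_{ij}^2\omega_{ij}^2
\]
is that of $R^TR-\lambda I$ in other coordinates. For every $\sigma\in\mathbb R^n$ we have
\begin{equation}\label{eq:diag}
\tr(\Omega D_\sigma\Omega)=\sum_{i<j}(\sigma_i+\sigma_j)\omega_{ij}^2+\sum_i\sigma_i\omega_{ii}^2 .
\end{equation}
Together with Lemma~\ref{lem:split}, this yields
\begin{equation}\label{eq:Q1}
Q_1(\Omega)=\tr(\Omega H\Omega)+2\sum_{i<j}h_{ij}\omega_{ij}^2+\sum_i\tau_i\omega_{ii}^2 .
\end{equation}
The diagonal of $\Omega$ vanishes exactly when $(\omega_{ij})_{i<j}$ is orthogonal to all edge functions $c_i+c_j$. On this tangential part of $\mathcal S$, the vector $\tau$ drops out of \eqref{eq:Q1}.

\begin{lemma}\label{lem:criteria}
Let $p$ be admissible.
\begin{enumerate}
\item[\rm(i)] If $g(p)>\lambda>0$, then every subspace of $\mathcal S$ on which $Q_\lambda\le0$ has dimension at most $\binom{k+1}2$.
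\item[\rm(ii)] If $g(p)\ge1$, then for all $\Omega\in\mathcal S$ and $\mathbf x\in(\mathbb R^d)^n$,
\[
Q_1(\Omega)+\sum_{i<j}\frac{\big(F_{ij}(\mathbf x)+\ell_{ij}^2\omega_{ij}\big)^2}{\ell_{ij}^2}\ge0 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
In (i), the matrix $R^TR$ has order $\binom n2$ and has $\rho(n)$ eigenvalues greater than $\lambda$. The claim follows.

For (ii), let $\mathbf x'$ be the orthogonal projection of $\mathbf x$ onto the range of $R$. This range contains $\Omega P$, and all nonzero eigenvalues of $L$ are at least $1$. Hence
\[
\mathbf x^TL\mathbf x\ge\|\mathbf x'\|^2\ge2\langle\mathbf x,\Omega P\rangle-\|\Omega P\|_F^2=-2\sum_{i<j}\omega_{ij}F_{ij}(\mathbf x)-\|\Omega P\|_F^2 .
\]
Now use \eqref{eq:energy} and complete the square.
\end{proof}

\section{Trace-norm estimates and proof of Theorem~\ref{thm1}}

In this section $\alpha\ge2$ is fixed, $d+1\le n\le\alpha d$, and $p$ is admissible. We assume that $d$ is sufficiently large in terms of $\alpha$. All implied constants depend only on $\alpha$. We put $Z=H+I$, which is positive semidefinite with unit diagonal.

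\subsection{A tangential test vector}

We first bound $\|H\|_*$ from below.

\begin{lemma}\label{lem:lower}
There is $\eta=\eta(\alpha)>0$ such that $g(p)\ge1$ implies $\|H\|_*>\eta n$.
\end{lemma}

\begin{proof}
Let $0<\beta\le1/(12\alpha)$ be a constant to be chosen at the end. Suppose that $g(p)\ge1$ and $\|H\|_*\le\beta^3n$. We construct $\Omega$ and $\mathbf x$ that violate Lemma~\ref{lem:criteria}(ii).

\smallskip\noindent\emph{Step 1: exceptional vertices.}
Let $H=H_+-H_-$ be the decomposition into positive and negative parts. These two matrices have the same diagonal $(c_i)$, with $0\le c_i\le1$ and $\sum_ic_i\le\beta^3n/2$. Also $|h_{ij}|\le2\sqrt{c_ic_j}$. Thus $X_0=\{i:c_i>\beta^2/4\}$ has at most $2\beta n$ elements, and
\begin{equation}\label{eq:small}
|h_{ij}|\le\beta\quad\text{unless both $i$ and $j$ lie in $X_0$.}
\end{equation}
Call a pair $ij$ \emph{short} if $\ell_{ij}^2<\beta$. If $ij$ is short and $i\notin X_0$, then $|\tau_i+\tau_j|<3\beta$ by \eqref{eq:split} and \eqref{eq:small}.

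We claim that at most two vertices $i\notin X_0$ lie in a short pair and have $|\tau_i|>7\beta$. Two vertices outside $X_0$ cannot both have $\tau<-7\beta$, since their squared distance would be negative. Suppose next that $i,i'\notin X_0$ are distinct, $\tau_i\ge\tau_{i'}>7\beta$, and $ij$ is short. Then $\tau_j<0$, so $j\ne i'$, and $\ell_{i'j}^2\le\tau_i+\tau_j+2\beta<5\beta$. Hence $\ell_{ii'}^2\le2\ell_{ij}^2+2\ell_{i'j}^2<12\beta$, whereas \eqref{eq:split} gives $\ell_{ii'}^2>12\beta$. This proves the claim.

Let $X$ consist of $X_0$ and these at most two vertices. Let $J=\{i:|\tau_i|\le10\beta\}$. Then
\begin{equation}\label{eq:short}
\text{every short pair is contained in $X$ or in $J$.}
\end{equation}
Put $\sigma_i=0$ for $i\in J$ and $\sigma_i=\tau_i$ for $i\notin J$, so that $|\tau_i-\sigma_i|\le10\beta$ for all $i$.

\smallskip\noindent\emph{Step 2: the test vector.}
Let $-s$ be the minimum of $u^T(B-D_\sigma)u$ over unit vectors $u\perp\one$, and let $u$ attain it. By \eqref{eq:gram}, this form differs from $u^THu$ by at most $10\beta$. An eigenvector of $H$ for the eigenvalue $-1$ is orthogonal to $\one$, so
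\begin{equation}\label{eq:u}
u^THu\le-1+20\beta .
\end{equation}
With $b=P^Tu$, the eigenvalue equation for $u$ says that $Pb-(D_\sigma-sI)u\in\mathbb R\one$.

Consider the vectors $v\in\mathbb R^n$ for which there is $a\in\mathbb R^d$ with $Pa-(D_\sigma+sI)v\in\mathbb R\one$. They form the preimage of a subspace of dimension $d+1$ under a linear map of $\mathbb R^n$, hence a space of dimension at least $d+1$. We impose the following conditions on $v$:
\begin{itemize}
\item $v\perp\one$, $v\perp u$, and $\sum_{i\notin J}u_iv_i=0$;
\item $v_i=0$ whenever $i\in X$ or $u_i^2>2/d$;
\item $v$ is orthogonal to all eigenvectors of $H$ with eigenvalue greater than $\beta$.
\end{itemize}
These are at most $3+(2\beta n+2)+d/2+\beta^2n\le d$ linear conditions. So a unit vector $v$ satisfies them, and $v^THv\le\beta$. Fix such a $v$ and a corresponding $a$.

Put $\phi_i=\frac{2n}{n-2}u_iv_i$ for $i\notin J$, and $\phi_i=0$ for $i\in J$. Then $\sum_i\phi_i=0$ and $\|\phi\|^2=O(1/n)$. Let $W=(w_{ij})=uv^T+vu^T$, and define
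\[
\Omega=W-\Pi D_\phi\Pi,\qquad x_i=u_ia+v_ib-\phi_ip_i .
\]
(If $p$ is normalized and $n\ge d+2$, then $b=0$ and $x_i=u_i(a-\frac n{n-2}\langle a,p_i\rangle p_i)$. This is essentially the tangential field of~\cite{WL}, multiplied by $u$.) We have $\Omega\in\mathcal S$ and
\[
\omega_{ij}=w_{ij}+\frac{\phi_i+\phi_j}n\quad(i\ne j),\qquad \omega_{ii}=0\quad(i\notin J).
\]

\smallskip\noindent\emph{Step 3: the value of $Q_1(\Omega)$.}
We have $\|W\|_F^2=2$ and $\|\Pi D_\phi\Pi\|_F\le\|\phi\|$, so $\|\Omega\|_F=O(1)$. Since $\omega_{ij}=0$ for $i,j\in X$, the second term of \eqref{eq:Q1} is $O(\beta)$ by \eqref{eq:small}. The third term is $O(\beta)$ because only $i\in J$ contribute.

For the first term, \eqref{eq:u} gives $\|Z^{1/2}W\|_F^2=u^TZu+v^TZv\le1+21\beta$. The diagonal entries of $\Pi Z\Pi=H+\Pi$ are less than $1$, so $\|Z^{1/2}\Pi D_\phi\Pi\|_F\le\|\phi\|$. Therefore
\[
\tr(\Omega H\Omega)=\|Z^{1/2}\Omega\|_F^2-\|\Omega\|_F^2\le\big(\sqrt{1+21\beta}+\|\phi\|\big)^2-\big(\sqrt2-\|\phi\|\big)^2,
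\]
and so $Q_1(\Omega)\le-1+O(\beta+n^{-1/2})$.

\smallskip\noindent\emph{Step 4: the remaining sum.}
By the defining properties of $a$ and $b$, the part $u_ia+v_ib$ of $x_i$ contributes
\[
2\sigma_iu_iv_i+2\sigma_ju_jv_j-(\sigma_i+\sigma_j)w_{ij}
\]
to $F_{ij}(\mathbf x)$; the terms containing $s$ cancel. Since $\sum_ip_i=0$, applying \eqref{eq:gram} to $1_i-\one/n$ and $1_i-1_j$ gives
\[
\langle p_i,p_i-p_j\rangle=\frac{n-2}n\tau_i+\frac{\tau_i+\tau_j}n-h_{ij}.
\]
As $\frac{n-2}n\tau_i\phi_i=2\sigma_iu_iv_i$ for every $i$, we obtain
\[
F_{ij}(\mathbf x)=-(\sigma_i+\sigma_j)w_{ij}-(\phi_i+\phi_j)\Big(\frac{\tau_i+\tau_j}n-h_{ij}\Big),
\]
and hence
\[
r_{ij}:=F_{ij}(\mathbf x)+\ell_{ij}^2\omega_{ij}=(\ell_{ij}^2-\sigma_i-\sigma_j)w_{ij}+\frac{n-2}nh_{ij}(\phi_i+\phi_j).
\]
If $i,j\in X$, then $r_{ij}=0$. Any other short pair lies in $J$ by \eqref{eq:short}, and then $r_{ij}^2/\ell_{ij}^2=\ell_{ij}^2w_{ij}^2\le\beta w_{ij}^2$. For all remaining pairs we have $\ell_{ij}^2\ge\beta$ and $|r_{ij}|\le22\beta|w_{ij}|+\beta|\phi_i+\phi_j|$. Consequently,
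\[
\sum_{i<j}\frac{r_{ij}^2}{\ell_{ij}^2}=O(\beta)\big(\|W\|_F^2+n\|\phi\|^2\big)=O(\beta).
\]

Lemma~\ref{lem:criteria}(ii) now gives $0\le-1+O(\beta+n^{-1/2})$, with an implied constant independent of $\beta$. This is false for small $\beta$ and large $d$. We take $\eta=\beta^3$.
\end{proof}

\subsection{Counting eigenvalues}

To bound $\|H\|_*$ from above, we first set aside the large eigenvalues of $Z$, as is customary in spectral proofs of regularity lemmas. Let $\delta=n^{-1/7}$, and let $Y$ be the part of the spectral decomposition of $Z$ with eigenvalues greater than $\delta^{-3}$. Since $\tr Z=n$ and $Z\one=\one$, we have $\rank Y\le\delta^3n$ and $Y\one=0$. Write $Y_{ij}=\langle z_i,z_j\rangle$. Then $\sum_iz_i=0$ and $\|z_i\|\le1$.

Let $A$ be obtained from $Z-Y$ by setting the diagonal to zero, and let $\theta_i=\tau_i-\|z_i\|^2$. Then $A\succeq-I$, and
\begin{equation}\label{eq:A}
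H+D_\tau=A+Y+D_\theta,\qquad \ell_{ij}^2=\theta_i+\theta_j+\|z_i-z_j\|^2-2A_{ij}\quad(i\ne j).
\end{equation}
Also $\|A\|_F^2\le\|Z-Y\|_F^2\le\delta^{-3}n=\delta^4n^2$, so
\begin{equation}\label{eq:few}
\text{at most $\delta^2n^2$ pairs $ij$ have $A_{ij}>\delta$.}
\end{equation}

\begin{lemma}\label{lem:count}
Let $0<\varepsilon\le1$ and $\lambda=\max\{1,(1+\varepsilon)n/(2d)\}$. If $g(p)>\lambda$, then $\|A\|_*=O(\delta n/\varepsilon)$.
\end{lemma}

\begin{proof}
The subspace $U=\one^\perp\cap\ker Y$ has codimension at most $2\delta^3n$ in $\mathbb R^n$. By \eqref{eq:gram} and \eqref{eq:A}, the quadratic forms of $B$ and $A+D_\theta$ agree on $U$.

\smallskip\noindent\emph{Step 1: a lower bound for most distances.}
Let $N=\{i:\theta_i<-\delta\}$. Since $B\succeq0$, we have $y^TAy\ge\delta\|y\|^2$ for every $y\in U$ supported on $N$. So the principal submatrix of $A$ on $N$ has at most $2\delta^3n$ eigenvalues below $\delta$, and these are at least $-1$. Its trace is zero, which forces $|N|\le4\delta^2n$.

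Put $\sigma_i=\max\{\theta_i-3\delta,0\}$, and call a pair $ij$ \emph{bad} if $\ell_{ij}^2<\sigma_i+\sigma_j$. A pair with $i,j\notin N$ and $A_{ij}\le\delta$ is not bad. This is clear if $\sigma_i=\sigma_j=0$. If, say, $\sigma_i>0$, it follows from \eqref{eq:A}, because $\theta_i=\sigma_i+3\delta$ and $\theta_j\ge\sigma_j-\delta$. By \eqref{eq:few}, there are at most $5\delta^2n^2$ bad pairs.

\smallskip\noindent\emph{Step 2: sums of two eigenvalues.}
Let $\mu_1\le\cdots\le\mu_{n-1}$ be the eigenvalues of the compression of $B-\lambda D_\sigma$ to $\one^\perp$, with orthonormal eigenvectors $y_1,\ldots,y_{n-1}$. The space $\one^\perp\cap\ker B$ has dimension $k$ and $\sigma\ge0$, so $\mu_a\le0$ for $a\le k$. Let $m=\lceil3\delta n\rceil$; we have $3m\le d$ for large $d$. We claim that
\begin{equation}\label{eq:pair}
\mu_m+\mu_{k+2m}>0 .
\end{equation}

The matrices $y_ay_b^T+y_by_a^T$ with $a\le b$ form a basis of $\mathcal S$. This basis diagonalizes the form
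\[
\widetilde Q(\Omega)=\tr\big(\Omega(B-\lambda D_\sigma)\Omega\big),
\]
and the diagonal entries are positive multiples of $\mu_a+\mu_b$. Suppose that \eqref{eq:pair} fails. Take the basis elements with $b\le k$, and those with $a\le m$ and $k+m<b\le k+2m$. They span a space of dimension $\binom{k+1}2+m^2$ on which $\widetilde Q\le0$. Require in addition that $\Omega$ vanish on the diagonal and on the bad pairs. These are at most $n+5\delta^2n^2<m^2$ conditions, and they imply $Q_\lambda(\Omega)\le\widetilde Q(\Omega)$ by \eqref{eq:diag}. This contradicts Lemma~\ref{lem:criteria}(i) and proves \eqref{eq:pair}.

Let $\kappa=\max\{-\mu_m,0\}$ and $A'=A+3\delta I$. On $U$ we have $A'+D_\sigma\succeq B\succeq0$. Let $U_1$ and $U_2$ be the intersections of $U$ with the spans of $\{y_a:a\ge m\}$ and $\{y_a:a\ge k+2m\}$, respectively. Then $\dim U_1\ge n-2m$ and $\dim U_2\ge d-3m$, and
\begin{equation}\label{eq:two}
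A'-(\lambda-1)D_\sigma\succeq-\kappa I\ \text{ on }U_1,\qquad A'-(\lambda-1)D_\sigma\succeq\kappa I\ \text{ on }U_2 .
\end{equation}

\smallskip\noindent\emph{Step 3: two trace inequalities.}
We show that $\min\{\kappa,1\}=O(\delta/\varepsilon)$. We may assume that $\kappa>0$. Put $t_i=\min\{\lambda\sigma_i/\kappa,3\}$, $T=\sum_it_i$ and $E=\lambda D_\sigma+\kappa I$. Define
\[
M_1=\frac12\Big(\frac{A'}\kappa-\frac{\lambda-1}\lambda D_t+I\Big),\qquad M_2=E^{-1/2}(A'+D_\sigma)E^{-1/2}.
\]
All eigenvalues of both matrices are at least $-(1+1/\kappa)$. By \eqref{eq:two}, $M_1\succeq0$ on $U_1$ and $M_1\succeq I$ on $U_2$. Similarly, $M_2\succeq0$ on $E^{1/2}U_1$ and $M_2\succeq I$ on $E^{1/2}U_2$. Thus both traces are at least $d-3m-2m(1+1/\kappa)$.

On the other hand, all diagonal entries of $A'$ equal $3\delta$. Also $x/(1+x)\le(1+\min\{x,3\})/4$ for $x\ge0$, so $\sigma_i/(\lambda\sigma_i+\kappa)\le(1+t_i)/(4\lambda)$. Computing the two traces, we get
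\[
d\le\frac n2-\frac{\lambda-1}{2\lambda}T+\Delta,\qquad d\le\frac{n+T}{4\lambda}+\Delta,
\]
where $\Delta=O(\delta n(1+1/\kappa))$. Add $2(\lambda-1)$ times the second inequality to the first, and divide by $2\lambda-1$. The terms with $T$ cancel, and
\[
d\le\frac n{2\lambda}+\Delta\le\frac d{1+\varepsilon}+\Delta .
\]
Hence $\Delta\ge\varepsilon d/2$, which gives $\min\{\kappa,1\}=O(\delta/\varepsilon)$.

By \eqref{eq:two} and $A\succeq-I$, all but $2m$ eigenvalues of $A$ are at least $-\min\{\kappa,1\}-3\delta$, and the others are at least $-1$. Since $\tr A=0$, we conclude that
\[
\|A\|_*\le4m+2n(\min\{\kappa,1\}+3\delta)=O(\delta n/\varepsilon).\qedhere
\]
\end{proof}

\subsection{The large eigenvalues}

Next we show that $Y$ is small whenever $A$ is.

\begin{lemma}\label{lem:large}
Let $\gamma\ge\delta$. If $g(p)>1$ and $\|A\|_*\le\gamma^2n$, then $\|H\|_*=O(\gamma n)$.
\end{lemma}

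\begin{proof}
We always have $\|H\|_*\le2n$, so we may assume that $\gamma\le1/(128\alpha^2)$. Let $\Gamma$ be the graph on $[n]$ whose edges are the pairs with $\|z_i-z_j\|^2<4\gamma$, and let $e(\Gamma)$ be its number of edges. We first prove that
\begin{equation}\label{eq:rank}
\rank R(\Gamma,p)\ge\rho(n)-4\gamma n^2 .
\end{equation}

Let $V$ be spanned by the range of $Y$ and the eigenvectors of $A$ with eigenvalue greater than $\gamma$. Then $\dim V\le\delta^3n+\gamma n$. Let $\mathcal S_1$ consist of those $\Omega\in\mathcal S$ that annihilate $V$ and vanish on the diagonal, on the edges of $\Gamma$, and on the pairs with $A_{ij}>\delta$. By \eqref{eq:few},
\[
\dim\mathcal S_1\ge\binom n2-e(\Gamma)-4\gamma n^2 .
\]
For $\Omega\in\mathcal S_1$, equations \eqref{eq:gram}, \eqref{eq:diag} and \eqref{eq:A} give
\[
Q_1(\Omega)=\tr(\Omega A\Omega)+\sum_{i<j}\big(2A_{ij}-\|z_i-z_j\|^2\big)\omega_{ij}^2\le(2\gamma+2\delta-4\gamma)\sum_{i<j}\omega_{ij}^2\le0 .
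\]
Let $\mathcal S_2$ consist of those $\Omega\in\mathcal S$ with $\Omega P=0$ whose off-diagonal entries are supported on the edges of $\Gamma$. Then $\dim\mathcal S_2=e(\Gamma)-\rank R(\Gamma,p)$, and $Q_1\le0$ on $\mathcal S_2$. The two spaces have disjoint off-diagonal supports, and $\Omega P=0$ on $\mathcal S_2$. Their sum is therefore direct and orthogonal for $Q_1$. Applying Lemma~\ref{lem:criteria}(i) to this sum proves \eqref{eq:rank}.

Let $S$ be the set of vertices of degree less than $d/2$ in $\Gamma$, and let $j=\min\{|S|,\lfloor d/4\rfloor\}$. Deleting $j$ vertices of $S$ shows that
\[
\rank R(\Gamma,p)\le\rho(n-j)+\frac{jd}2\le\rho(n)-j(d-j)+\frac{jd}2\le\rho(n)-\frac{jd}4 .
\]
By \eqref{eq:rank}, $j\le16\alpha\gamma n\le d/8$, and so $j=|S|$. Let $\Gamma'$ be obtained from $\Gamma$ by deleting the edges that meet $S$. Then $\rank R(\Gamma',p)\ge\rho(n)-O(\gamma n^2)$, and every vertex outside $S$ has degree at least $d/4$ in $\Gamma'$.

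The formulas for $\rho$ show that
\[
\frac{\rho(i+1)}{i+1}-\frac{\rho(i)}i\ge\frac1{2\alpha^2}\qquad(1\le i<n).
\]
Let $n_1$ be the order of a largest component of $\Gamma'$. Summing the rank bound over the components gives
\[
\rank R(\Gamma',p)\le n\,\frac{\rho(n_1)}{n_1}\le\rho(n)-\frac{n(n-n_1)}{2\alpha^2},
\]
so $n-n_1=O(\gamma n)$. If we take every third vertex of a shortest path in this component, the chosen vertices have disjoint neighborhoods. Hence the component has diameter at most $12\alpha$, and $\|z_i-z_j\|^2=O(\gamma)$ for any two of its vertices. All other pairs have $\|z_i-z_j\|^2\le4$. As $\sum_iz_i=0$, we get
\[
\tr Y=\frac1n\sum_{i<j}\|z_i-z_j\|^2=O(\gamma n).
\]
Finally, $H-A$ is $Y$ with its diagonal removed, so $\|H\|_*\le\|A\|_*+2\tr Y=O(\gamma n)$.
\end{proof}

The three estimates combine into our main upper bound.

\begin{lemma}\label{lem:key}
For every $\alpha\ge2$ there are $C_0$ and $d_0$ such that, for $d\ge d_0$ and $d+1\le n\le\alpha d$,
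\[
a_d(K_n)\le\max\Big\{1,\ \frac{n+C_0n^{6/7}}{2d}\Big\}.
\]
\end{lemma}

\begin{proof}
Otherwise, Lemma~\ref{lem:admissible} gives an admissible $p$ whose spectral gap exceeds the right-hand side. Lemma~\ref{lem:count} with $\varepsilon=C_0\delta$ gives $\|A\|_*\le C_1n/C_0$. Lemma~\ref{lem:large} with $\gamma=\sqrt{C_1/C_0}$ then gives $\|H\|_*\le C_2\gamma n$. Here $C_1$ and $C_2$ depend only on $\alpha$. Choose $C_0$ so that $C_2\gamma\le\eta$, and then $d_0$ so large that, in addition to the earlier requirements, $\varepsilon\le1$ and $\delta\le\gamma$. This contradicts Lemma~\ref{lem:lower}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Take $C_0$ and $d_0\ge3$ from Lemma~\ref{lem:key} with $\alpha=2$, and let $C=\max\{2C_0,d_0^{1/7}\}$. Suppose that $d+1\le n\le2d-Cd^{6/7}$. Then $d>C^7\ge d_0$ and $n+C_0n^{6/7}\le2d$. Hence $a_d(K_n)\le1$. The reverse inequality is Lemma~\ref{lem:known-lower}.
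\end{proof}

\section{Larger complete graphs and proof of Theorem~\ref{thm2}}

Two ranges remain. Lemma~\ref{lem:known-lower} loses a constant factor when $n/d>2$ is bounded and far from an integer, and Lemma~\ref{lem:key} does not cover $n/d\to\infty$.

\begin{lemma}\label{lem:random}
Let $2d\le n\le d^2$ and suppose that $\xi:=\sqrt{24\ln n/d}\le1$. Then
\[
a_d(K_n)\ge\frac{n-1}{2(1+\xi)d}.
\]
\end{lemma}

\begin{proof}
Let the columns of $P$ be an orthonormal basis of a uniformly random $d$-dimensional subspace of $\one^\perp$. By \cite[Lemma~2.2]{DG}, the projection of a fixed unit vector of $\one^\perp$ onto this subspace has squared length at least $(1+\xi)d/(n-1)$ with probability at most
\[
\exp\Big(\frac d2\big(\ln(1+\xi)-\xi\big)\Big)\le e^{-d\xi^2/12}=n^{-2}.
\]
So we can choose $P$ with $\ell_{ij}^2=\|P^T(1_i-1_j)\|^2\le2(1+\xi)d/(n-1)$ for all $i,j$.

Let $X$ be the $n\times d$ matrix with rows $x_i^T$. Assume that $\one^TX=0$ and that $P^TX$ is symmetric; these are $\binom{d+1}2$ linear conditions. The matrix $F=(F_{ij}(\mathbf x))$ satisfies $\Pi F\Pi=-(XP^T+PX^T)$. Hence
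\[
\sum_{i<j}F_{ij}(\mathbf x)^2\ge\frac12\|XP^T+PX^T\|_F^2=\|X\|_F^2+\|P^TX\|_F^2\ge\|\mathbf x\|^2 .
\]
The lemma follows from \eqref{eq:energy} and the Courant--Fischer theorem.
\end{proof}

For $n$ much larger than $d$, a trace argument in the spirit of~\cite[Section~5]{LNPR1} is enough, once it is restricted to tangential motions.

\begin{lemma}\label{lem:peel}
If $d\ge3$ and $n\ge4d$, then $a_d(K_n)\le\big(1+O(\sqrt{d/n}+1/d)\big)\frac n{2d}$, with an absolute implied constant.
\end{lemma}

\begin{proof}
Let $p$ be injective, and let $m=\lceil\sqrt{nd}\,\rceil$, so that $2d\le m<n$. Number the points so that, among $p_i,\ldots,p_n$, the point $p_i$ is farthest from their centroid. Fix $i\le m$. Translate and dilate so that this centroid is $0$ and $\|p_i\|=1$, and call the resulting unit vector $\nu_i$. For $j>i$ we have $\ell_{ij}^2\le2(1-\langle p_i,p_j\rangle)$, and so
\[
\sum_{j>i}\langle\nu_i,d_{ij}\rangle^2\ge\sum_{j\ge i}\frac{1-\langle p_i,p_j\rangle}2=\frac{n-i+1}2 .
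\]
The $i$th diagonal block of $L$ is $\sum_{j\ne i}d_{ij}d_{ij}^T$. Its trace on $\nu_i^\perp$ is therefore at most $(n+m)/2$.

Compress $L$ to the vectors $\mathbf x$ with $x_i\perp\nu_i$ for $i\le m$ and $x_i=0$ for $i>m$. The compression is positive semidefinite and has trace at most $m(n+m)/2$. By interlacing, at least $m(d-1)-\binom{d+1}2\ge(m-d)(d-1)$ of its eigenvalues are at least $g(p)$. Thus
\[
g(p)\le\frac n{2(d-1)}\cdot\frac{1+m/n}{1-d/m},
\]
and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Use Lemma~\ref{lem:known-lower} when $n\le2d$ or $n\ge d^2$, and Lemma~\ref{lem:random} in between. For large $d$ and all $n\ge d+1$, this gives
\begin{equation}\label{eq:lowerall}
a_d(K_n)\ge\Big(1-O\big(\sqrt{\ln d/d}\big)\Big)\max\Big\{1,\frac n{2d}\Big\}.
\end{equation}
Fix $\alpha\ge4$. For $n\le\alpha d$, Lemma~\ref{lem:key} gives the matching upper bound with relative error $O(d^{-1/7})$. This proves the second assertion. For $n\ge\alpha d$, Lemma~\ref{lem:peel} gives it with relative error $O(\alpha^{-1/2}+1/d)$, where the implied constant is absolute. Letting first $d\to\infty$ and then $\alpha\to\infty$ proves the first assertion.
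\end{proof}

\section{Concluding remarks}

By Theorem~\ref{thm1}, every graph $G$ with between $d+1$ and $2d-Cd^{6/7}$ vertices satisfies $a_d(G)\le1$. The generalized star of~\cite{LNPR2} attains this value and is minimally rigid. In this range, therefore, adding all the missing edges to it does not raise its $d$-dimensional algebraic connectivity.

Let $n(d)$ be the least $n\ge d+1$ with $a_d(K_n)>1$. Theorem~\ref{thm1} and \eqref{eq:lowerall} show that
\[
2d-O(d^{6/7})\le n(d)\le2d+O(\sqrt{d\ln d}),
\]
while Conjecture~\ref{conj} predicts $n(d)=2d+1$. The exponent $6/7$ comes from discarding the bad pairs in Lemma~\ref{lem:count}, and we do not expect it to be sharp. It would be interesting to decide whether $n(d)=2d+O(1)$, and whether $a_d(K_{2d})=1$.

\end{document}
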